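\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fq}{\FF_q}
\newcommand{\Fqbar}{\overline{\FF}_q}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PGL}{\mathrm{PGL}_2(\Fq)}
\newcommand{\PSL}{\mathrm{PSL}_2(\Fq)}
\newcommand{\PGaL}{\mathrm{P\Gamma L}_2(\Fq)}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CL}{\mathcal{L}}
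\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Distinguishing hyperelliptic curves by a single cover]
{Distinguishing hyperelliptic curves of large genus\\ by the zeta function of a single cover}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $C$ be a curve over a finite field $\Fq$ of odd characteristic, and let $C^{[2]}$ be the inverse image of $C$ under multiplication by $2$ on its Jacobian. Sutherland and Voloch asked whether the zeta function of $C^{[2]}$ determines~$C$. We prove that it does for almost all hyperelliptic curves of large genus with rational Weierstrass points. More precisely, fix a genus $g$ larger than an absolute constant. Apart from a proportion $O(q^{-\delta})$ of these curves $C$, the only hyperelliptic curves over $\Fq$ that can be doubly isogenous to $C$ are its Galois conjugates. Over a prime field this singles out $C$ up to isomorphism.

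The main step is a reconstruction theorem. For large $n$, almost every set of $n$ points of $\PP(\Fq)$ is determined, up to $\PGaL$, by the isogeny classes of the elliptic curves branched over its four-point subsets. The proof combines bounds for isogeny classes with the theory of approximate subgroups, and it is unconditional.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $q$ be a power of an odd prime $p$, and let $C$ be a smooth, projective, geometrically irreducible curve of genus $g\ge2$ over~$\Fq$. A divisor of degree one embeds $C$ in its Jacobian, and the inverse image of $C$ under multiplication by $2$ is then an unramified cover $C^{[2]}\to C$ of degree~$4^g$. The zeta function of $C$ does not in general determine~$C$; Mestre~\cite{Mestre} has constructed pairs of hyperelliptic curves with isogenous Jacobians in every genus. Sutherland and Voloch \cite[Question~2.3]{SV} asked whether the zeta function of $C^{[2]}$ does better. We use the terminology of \cite{Arul,BHSV}.

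\begin{definition}
Suppose $C$ and $C'$ are curves over $\Fq$, each embedded in its Jacobian. They are \emph{doubly isogenous} if there are $\Fq$-isogenies $\Jac C\to\Jac C'$ and $\Jac C^{[2]}\to\Jac C'^{[2]}$.
\end{definition}

Applying an automorphism of $\Fq$ to the equations of $C$ gives a \emph{conjugate} of~$C$. With the conjugate embedding, this curve is doubly isogenous to~$C$, so the most one can hope for is to recover $C$ up to conjugacy. In genus $2$ there are other doubly isogenous pairs. They have been studied by Arul et al.~\cite{Arul} and by Booher, Howe, Sutherland, and Voloch~\cite{BHSV}, who even found a pair over a number field. In higher genus, heuristics and computations point to a positive answer; see \cite{SV,BHSV} and the recent discussion in~\cite{Voloch}.

The known positive results over finite fields use much more information. Booher and Voloch~\cite{BV}, building on a theorem of Zilber~\cite{Zilber}, recover a curve from the $L$-functions of its unramified characters over all finite extensions of~$\Fq$, indexed by the character groups. There is an analogue for open curves~\cite{CDH}. Already over $\Fq$ itself, the cover involved in \cite{BV} has degree about~$q^g$. The difficulty with a cover of fixed degree is one of scale. In a family with $q^d$ members, we want to show that the number of coincidences among the $q^{2d}$ pairs is small compared with the diagonal. Even square-root cancellation on the space of pairs would leave an error term as large as the diagonal.

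In this paper we answer the question for almost all curves in a family of dimension $2g-1$. Call a hyperelliptic curve over $\Fq$ \emph{split} if all of its Weierstrass points are rational. For fixed $g$ and large $q$, the number of isomorphism classes of split hyperelliptic curves of genus $g$ has order of magnitude~$q^{2g-1}$.

\begin{theorem}[cf.\ Theorem~\ref{T:main}]
\label{T:intro-main}
There is an absolute constant $g_0$ such that for every $g\ge g_0$ there is a $\delta>0$ with the following property. For every odd prime power $q$, all but $O_g(q^{2g-1-\delta})$ of the split hyperelliptic curves $C$ of genus $g$ over $\Fq$ satisfy this condition: if $C'$ is a hyperelliptic curve over $\Fq$, and if $C^{[2]}$ and $C'^{[2]}$ have the same zeta function for some choice of embeddings, then $C'$ is $\Fq$-isomorphic to a conjugate of~$C$.
\end{theorem}

Over a large prime field, then, almost every split hyperelliptic curve of genus $g$ is doubly isogenous to no other hyperelliptic curve. We know of no earlier result in which the zeta function of a cover of bounded degree is shown to single out almost every member of a family with positive-dimensional moduli.

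In Section~\ref{sec:cover} we recall that $\Jac C^{[2]}$ has an elliptic factor for every set of four branch points of $C$, and we show that usually it has no other elliptic factors. This turns the problem into one about configurations of points on the line. For a four-element subset $A$ of $\PP(\Fq)$, let $c(A)$ be the geometric isogeny class of the Jacobian of the double cover of $\PP$ branched at~$A$. Write $\PGaL$ for the group of permutations of $\PP(\Fq)$ generated by the M\"obius transformations and the automorphisms of~$\Fq$.

\begin{theorem}[cf.\ Theorem~\ref{T:labelled}]
\label{T:intro-labelled}
There is an absolute constant $n_0$ such that the following holds for $n\ge n_0$. With $O_n(q^{n-\lfloor n/n_0\rfloor})$ exceptions, an $n$-tuple $(x_1,\ldots,x_n)$ of distinct points of $\PP(\Fq)$ is determined among all such tuples, up to $\PGaL$, by the indexed family of classes $c(\{x_i,x_j,x_k,x_l\})$.
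\end{theorem}

The arithmetic needed for this is contained in two estimates for the Legendre family, which we prove in Section~\ref{sec:legendre}. In Section~\ref{sec:counting} we deduce a weak form of the theorem: after discarding a small set of configurations, at most $O(q^{7/8})$ projective equivalence classes have the same data. What matters is that the exponent is less than $1$ and does not grow with the number of points.

Now suppose that many long configurations had nontrivial partners. By freezing a few coordinates we obtain a single partial permutation $\sigma$ of $\PP(\Fq)$ that preserves the data of many configurations. The weak bound leaves so little room for the pairs $(x,\sigma x)$ that the graph of $\sigma$ must have more than $q^{2+1/16}$ approximate symmetries in $\PSL\times\PSL$. This exceeds the order of a Borel subgroup of $\PSL$, and in Section~\ref{sec:symmetries} we show that it forces $\sigma$ to agree with an element of $\PGaL$ on a large set. We derive a contradiction from this in Section~\ref{sec:labelled}.

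A zeta function does not record which elliptic factor belongs to which four points. We recover that information in Section~\ref{sec:unlabelled}, and we prove Theorem~\ref{T:intro-main} in Section~\ref{sec:curves}.

\begin{remark}
Theorem~\ref{T:intro-main} does not settle the question of Sutherland and Voloch in full. It allows exceptions, it concerns only hyperelliptic curves, and the constant $g_0$, although effectively computable, is very large. In particular it says nothing about the genus-$2$ families of \cite{Arul,BHSV}.
\end{remark}

\begin{remark}
One motivation for the question is Poonen's observation~\cite{Poonen}, extending an idea of Kayal, that a one-parameter family of abelian varieties whose fibers modulo every large prime have distinct zeta functions would give a deterministic polynomial-time algorithm for factoring polynomials over finite fields. (Such an algorithm has recently been announced in~\cite{OpenAI}, by way of a zero-free theorem for Hecke $L$-functions.) It is conjectured in \cite[\S10]{BHSV} that a certain tuple of elliptic curves has distinct tuples of Frobenius traces. Corollary~\ref{C:traces} proves a statement of this shape for a family over $\ZZ[1/2]$ with several parameters, outside a small exceptional set. It does not imply the one-parameter statement.
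\end{remark}

\begin{remark}
Shankar and Tsimerman~\cite{ST} have previously applied additive combinatorics to isogeny classes over finite fields, in order to produce isogenies rather than to exclude them. Our use of symmetry sets together with the Balog--Szemer\'edi--Gowers theorem follows a pattern found in Tao and Vu~\cite{TV} and developed for group actions by Murphy~\cite{Murphy}; see also the work of Elekes and Kir\'aly~\cite{EK} on M\"obius transformations. Lemma~\ref{L:mixing} is the multiplicity argument of Sarnak and Xue~\cite{SX} and Gowers~\cite{Gowers}. Freezing coordinates is a device familiar from finite versions of de Finetti's theorem.
\end{remark}

\section{The cover \texorpdfstring{$C^{[2]}$}{C[2]} and its elliptic factors}
\label{sec:cover}

In this section we decompose the Jacobian of $C^{[2]}$ for a hyperelliptic curve $C$, and we show that the pieces are usually geometrically simple. We begin with notation that will be used throughout.

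\begin{notation}
We write $P=\PP(\Fq)$, $N=q+1$, and $[n]=\{1,\ldots,n\}$. We let $X_n$ be the set of $n$-tuples of distinct points of~$P$. For $x\in X_n$ and $I\subseteq[n]$ we put $x_I=\{x_i:i\in I\}$. The group $\PGaL$ acts on $X_n$, and its subgroup $\PGL$ acts freely when $n\ge3$.

The letter $\eps$ denotes an arbitrarily small positive number. Implied constants, and the meaning of ``$q$ is large,'' may depend on $\eps$ and on the lengths of the tuples under discussion. They never depend on $q$ or~$p$. For example, $|\PGaL|\ll q^{3+\eps}$.
\end{notation}

If $A$ is a nonempty subset of $\PP(\Fqbar)$ of finite even cardinality, let $C_A$ be the double cover of $\PP$ over $\Fqbar$ branched exactly at $A$, and let $J_A$ be its Jacobian. Then $\dim J_A=|A|/2-1$. The following decomposition is well known; for genus $2$ see \cite[\S3]{BHSV}.

\begin{proposition}
\label{P:decomp}
Let $C$ be a hyperelliptic curve of genus $g$ over $\Fq$, with branch set $W\subset\PP(\Fqbar)$. For every choice of embedding, $\Jac C^{[2]}$ is isogenous over $\Fqbar$ to $\prod_A J_A$, where $A$ runs over the subsets of $W$ of even cardinality at least~$4$.
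\end{proposition}

\begin{proof}
Over $\Fqbar$, the curve $C^{[2]}$ is the maximal unramified abelian cover of $C$ of exponent~$2$. Let $D$ be the compositum of the covers $C_A$ for the nonempty even subsets $A\subseteq W$. The Galois group of $D\to\PP$ is dual to the group of even subsets of $W$, so it is elementary abelian of order $2^{2g+1}$. Its inertia groups are tame, hence of order at most~$2$. Thus $D\to C_W$ is unramified of degree $4^g$, and $D=C^{[2]}$. Decomposing $\Jac D$ according to the characters of the Galois group gives the result; compare~\cite{KaniRosen}.
\end{proof}

Call a Weil polynomial \emph{stably irreducible} if it is irreducible over $\QQ$ and no quotient of two distinct roots is a root of unity. This property is unchanged by quadratic twisting. An abelian variety with such a Weil polynomial is geometrically simple, because every power of its Frobenius has irreducible characteristic polynomial.

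\begin{lemma}
\label{L:simple}
For every $n$ there is a $\delta>0$ such that all but $O(q^{n-\delta})$ tuples $x\in X_n$ have the following property: for each $I\subseteq[n]$ of even cardinality at least $6$, the double covers of $\PP$ over $\Fq$ branched at $x_I$ have stably irreducible Weil polynomials.
\end{lemma}

\begin{proof}
We use a theorem of Kowalski \cite[Theorem~6.2]{Kowalski}. For each $h$ there is a $\delta_h>0$ such that, if $f\in\Fq[t]$ is monic of degree $2h$ with distinct roots in $\Fq$, then for all but $O(q^{1-\delta_h})$ values of $u\in\Fq$ the curve $y^2=f(t)(t-u)$ has an irreducible Weil polynomial whose splitting field has degree $2^hh!$. The implied constant does not depend on $f$ or~$q$.

Suppose $h\ge2$. We claim that such a polynomial is stably irreducible. Its Galois group consists of all permutations of the roots that commute with $\pi\mapsto q/\pi$, and this group is not abelian. Suppose $\pi'/\pi$ is a root of unity for two distinct roots $\pi$ and~$\pi'$. If $\pi'=q/\pi$, then $\pi^2/q$ is a root of unity. Otherwise some automorphism fixes $\pi'$ and sends $\pi$ to $q/\pi$, and we reach the same conclusion. But then $\pi$ lies in an abelian extension of $\QQ$, a contradiction.

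Now let $|I|=2h+2\ge6$. Fix all the coordinates of $x$ except for one with index in $I$, and move another point of $x_I$ to~$\infty$. By the above, only $O(q^{1-\delta_h})$ values of the free coordinate are bad. Summing over $I$ proves the lemma.
\end{proof}

\section{Isogeny classes in the Legendre family}
\label{sec:legendre}

In this section we prove the two facts about elliptic curves on which the reconstruction theorem rests.

\begin{notation}
For a four-element set $A\subseteq P$, we let $c(A)$ be the isogeny class of $J_A$ over $\Fqbar$, and we call it the \emph{color} of~$A$. A \emph{triple} is a three-element set. If $T\subset P$ is a triple and $u\in P\setminus T$, we write $c(T,u)$ for $c(T\cup\{u\})$. We let $\rho$ be the least real number such that, for every triple $T$, the function $u\mapsto c(T,u)$ takes each of its values at most $\rho N$ times.
\end{notation}

An elliptic curve over $\Fqbar$ is isogenous to its conjugates by powers of Frobenius. Hence $c(\varphi A)=c(A)$ for all $\varphi\in\PGaL$. The color of $\{0,1,\infty,\lambda\}$ is the class of the curve $E_\lambda\colon y^2=t(t-1)(t-\lambda)$.

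We recall some of Deuring's theory. The supersingular curves form one geometric isogeny class, and two ordinary curves are geometrically isogenous exactly when their endomorphism algebras are isomorphic. If two ordinary curves over $\Fq$ are geometrically isogenous, they have Frobenius eigenvalues $\pi$ and $\pi'$ with a common power. That power generates both $\QQ(\pi)$ and $\QQ(\pi')$, so $\pi'/\pi$ is a root of unity in this imaginary quadratic field. Thus the curves over $\Fq$ of a given ordinary color have at most six different traces. Moreover, apart from at most three \emph{special} colors (the supersingular one and those belonging to $\QQ(\sqrt{-1})$ and $\QQ(\sqrt{-3})$), the color determines the trace up to sign.

\begin{lemma}
\label{L:rho}
We have $\rho\ll q^{-1/2+\eps}$.
\end{lemma}

\begin{proof}
We may take $T=\{0,1,\infty\}$. Each $j$-invariant comes from at most six values of~$\lambda$, so it is enough to count $j$-invariants. The number of isomorphism classes of ordinary curves over $\Fq$ of trace $a$ is the Kronecker class number of $a^2-4q$ \cite[Theorem~4.6]{Schoof}, which is $O(q^{1/2+\eps})$. This handles the ordinary colors. There are at most $p/12+2$ supersingular $j$-invariants, which suffices if $q\ne p$. If $q=p>3$, the supersingular curves have trace $0$, and the same theorem counts them by the Kronecker class number of~$-4p$.
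\end{proof}

\begin{lemma}
\label{L:pencils}
Let $T$ and $T'$ be distinct triples in $P$. The number of $u\in P\setminus(T\cup T')$ with $c(T,u)=c(T',u)$ is $O(q^{5/6})$, with an absolute implied constant.
\end{lemma}

\begin{proof}
Choose $\gamma,\gamma'\in\PGL$ that take $T$ and $T'$, respectively, to $\{0,1,\infty\}$. Let $V=\PP\setminus(T\cup T')$. For $u\in V(\Fq)$, write the traces of $E_{\gamma u}$ and $E_{\gamma'u}$ as $2\sqrt q\cos\theta_u$ and $2\sqrt q\cos\theta'_u$, with angles in $[0,\pi]$. By Lemma~\ref{L:rho} the special colors account for $O(q^{1/2+\eps})$ values of~$u$. It is therefore enough to bound the number $M$ of $u$ with $\theta_u'\in\{\theta_u,\pi-\theta_u\}$.

The $\ell$-adic sheaf given by $H^1$ of the Legendre family is tame, and its geometric monodromy group is $\mathrm{SL}_2$. Its local monodromy at each of $0$, $1$, $\infty$ is, up to sign, a nontrivial unipotent element (see \cite[\S10.1]{KatzSarnak}). Let $\CL$ and $\CL'$ be its pullbacks to $V$ by $\gamma$ and $\gamma'$, twisted to have weight~$0$. The sheaves $\Sym^i\CL$ and $\Sym^j\CL'$ are geometrically irreducible and self-dual. If $(i,j)\ne(0,0)$ they are not geometrically isomorphic, because either their ranks differ, or the first is ramified exactly at $T$ and the second exactly at~$T'$. So their tensor product has $H^0_c=H^2_c=0$, and by tameness its $H^1_c$ has dimension $(|T\cup T'|-2)(i+1)(j+1)$. With $U_i(\theta)=\sin((i+1)\theta)/\sin\theta$, Deligne's theorem~\cite{Deligne} gives
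\[
\Bigl|\sum_{u\in V(\Fq)}U_i(\theta_u)U_j(\theta'_u)\Bigr|\le4(i+1)(j+1)\sqrt q
\qquad\text{for }(i,j)\ne(0,0).
\]
Since $2\cos2j\theta=U_{2j}(\theta)-U_{2j-2}(\theta)$ for $j\ge1$, the sum $\sum_u\cos2j\theta_u\cos2j\theta'_u$ is $O(j^2\sqrt q)$ when $|j|\ge2$. It is trivially $O(q)$ when $|j|\le1$.

The Fej\'er kernel $F_J(t)=\sum_{|j|<J}(1-|j|/J)\cos jt$ is nonnegative, and $F_J(0)=J$. We have
\[
F_J(2\theta-2\theta')+F_J(2\theta+2\theta')
=2\sum_{|j|<J}\Bigl(1-\frac{|j|}{J}\Bigr)\cos2j\theta\cos2j\theta',
\]
and the left side is at least $J$ if $\theta'\in\{\theta,\pi-\theta\}$. Summing over $u$ gives $MJ\ll q+J^3\sqrt q$. We take $J=\lceil q^{1/6}\rceil$.
\end{proof}

\section{Counting matching configurations}
\label{sec:counting}

In this section we estimate how much freedom a point has once its colors with some other points are prescribed.

\begin{definition}
Two tuples $x,y\in X_n$ \emph{match}, written $x\approx y$, if $c(x_I)=c(y_I)$ for every four-element set $I\subseteq[n]$. A tuple $x$ is \emph{rigid} if every tuple that matches it lies in its $\PGaL$-orbit.
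\end{definition}

Matching is an equivalence relation, and it passes to corresponding subtuples. All of our counts come from the next observation.

\begin{lemma}
\label{L:graph}
Let $a,u,v\in P$ be distinct. There are at most $\rho N^2$ ordered pairs $(b,b')$ of distinct points of $P\setminus\{a,u,v\}$ with $c(\{a,b,b'\},u)=c(\{a,b,b'\},v)$.
\end{lemma}

\begin{proof}
We may assume $a=\infty$. Put $\lambda=(u-b)/(b'-b)$ and $\lambda'=(v-b)/(b'-b)$. The condition says that $\{0,1,\infty,\lambda\}$ and $\{0,1,\infty,\lambda'\}$ have the same color, which leaves at most $N\cdot\rho N$ possibilities for $(\lambda,\lambda')$. This pair determines $b'-b=(u-v)/(\lambda-\lambda')$, and then it determines~$b$.
\end{proof}

\begin{definition}
Let $T_1,\ldots,T_r$ be triples in $P$ and let $u$ be a point in none of them. The triples \emph{isolate} $u$ if there is no point $v\ne u$ outside $T_1\cup\cdots\cup T_r$ with $c(T_j,v)=c(T_j,u)$ for every~$j$.
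\end{definition}

\begin{corollary}
\label{C:isolate}
Let $i\in[n]$, and let $I_1,\ldots,I_r$ be pairwise disjoint triples in $[n]\setminus\{i\}$. There are at most $N^{n+1}\rho^r$ tuples $x\in X_n$ for which $x_{I_1},\ldots,x_{I_r}$ do not isolate~$x_i$.
\end{corollary}

\begin{proof}
There are at most $N^2$ choices for $u=x_i$ and a witness~$v$. By Lemma~\ref{L:graph} there are then at most $\rho N^3$ choices for the three coordinates indexed by each $I_j$. Each of the other $n-3r-1$ coordinates has at most $N$ values.
\end{proof}

For $y\in X_k$ and $4\le m\le k$, let $d_m(y)$ be the number of $v\in P$ such that $(y_1,\ldots,y_{m-1},v)$ lies in $X_m$ and matches $(y_1,\ldots,y_m)$. Then $d_m(y)\ge1$ and $d_4(y)\le\rho N$.

\begin{lemma}
\label{L:cliques}
For $4\le m\le k$ we have $\sum_{y\in X_k}(d_m(y)-1)\le N^{k+1}\rho^{(m-2)/2}$.
\end{lemma}

\begin{proof}
A graph with at most $e$ ordered edges has at most $e^{j/2}$ ordered cliques of size $j$, for each $j\ge2$. This is clear for $j=2$. For $j=3$ it follows from the inequality $\tr M^3\le(\tr M^2)^{3/2}$ for the adjacency matrix~$M$. In general we split the clique into edges and at most one triangle.

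It suffices to treat the case $k=m$. The sum counts pairs $(y,v)$ with $v\ne y_m$ as in the definition of~$d_m$. Choose $a=y_1$, $u=y_m$, and $v$, in at most $N^3$ ways. Then $y_2,\ldots,y_{m-1}$ form a clique in the graph whose ordered edges are the pairs in Lemma~\ref{L:graph}. So the sum is at most $N^3(\rho N^2)^{(m-2)/2}$.
\end{proof}

On average, then, the fourth, fifth, and sixth points of a configuration with given colors have at most about $q^{1/2}$, $q^{1/4}$, and $1$ possible positions, and later points are determined. The exponents add up to less than~$1$.

\begin{proposition}
\label{P:small}
For each $k\ge7$ there is a $\PGaL$-stable subset $R_k\subseteq X_k$ such that $|X_k\setminus R_k|\ll q^{k-1/25}$ and such that every $x\in X_k$ matches $O(q^{31/8})$ elements of~$R_k$.
\end{proposition}

\begin{proof}
Let $R_k$ be the set of $y$ satisfying
\[
d_5(y)\le q^{3/10},\qquad d_6(y)\le q^{1/20},\qquad d_m(y)=1\quad\text{for }7\le m\le k.
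\]
This set is $\PGaL$-stable. By Lemma~\ref{L:rho}, the sum in Lemma~\ref{L:cliques} is $O(q^{k+1/4+\eps})$ for $m=5$, is $O(q^{k+\eps})$ for $m=6$, and is $O(q^{k-1/4+\eps})$ for $m\ge7$. Hence each condition fails for $O(q^{k-1/20+\eps})$ tuples.

We count the $y\in R_k$ that match $x$ one coordinate at a time. There are at most $N^3$ choices for $y_1,y_2,y_3$. Suppose $y_1,\ldots,y_{m-1}$ have been chosen. The values of $y_m$ that occur in the tuples being counted give $m$-tuples that match one another, so their number is at most $d_m(y)$ for any one such tuple~$y$. The total is at most $N^3\cdot\rho N\cdot q^{3/10}\cdot q^{1/20}\ll q^{77/20+\eps}$, and $77/20<31/8$.
\end{proof}

\section{Partial permutations with many symmetries}
\label{sec:symmetries}

In this section we give a criterion for a partially defined permutation of $P$ to agree with an element of $\PGaL$ on a large set. Colors play no part here.

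Let $G=\PSL$, with $q\ge5$. We use the following classical facts. The group $G$ is simple of order $q(q^2-1)/2$, it acts $2$-transitively on $P$, and each of its automorphisms is conjugation by an element of $\PGaL$ (see \cite[\S3.3]{Wilson}). By a theorem of Frobenius, every nontrivial irreducible complex representation of $G$ has dimension at least $(q-1)/2$. It follows that every nontrivial conjugacy class has at least $(q-1)/2$ elements.

\begin{notation}
\label{N:sym}
Let $U$ be a nonempty subset of $P$, let $\sigma\colon U\to P$ be an injective map, and let $\Gamma\subset P\times P$ be its graph. The group $G\times G$ acts on $P\times P$. For $0<\alpha\le1$ we define the \emph{symmetry set}
\[
S(\alpha)=\{\xi\in G\times G: |\Gamma\cap\xi\Gamma|\ge\alpha N\}.
\]
It is closed under inversion.
\end{notation}

\begin{proposition}
\label{P:symmetries}
There is an absolute constant $\kappa$, with $0<\kappa\le1/64$, such that the following holds for all large $q$ and all $\sigma$ as in Notation~\textup{\ref{N:sym}}. If $|S(q^{-\kappa})|\ge q^{33/16}$, then some $\varphi\in\PGaL$ agrees with $\sigma$ on at least $q^{6/7}$ points of~$U$.
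\end{proposition}

We prove this at the end of the section. The idea is to enlarge the symmetry set until it has nearly $|G|$ elements, and then to identify a large part of it with a translate of the graph of an automorphism of~$G$.

\begin{lemma}
\label{L:fibers}
Suppose $q$ is large and $\alpha\ge q^{-1/3}$. Every fiber of either projection $S(\alpha)\to G$ has at most $2/\alpha$ elements. In particular $|S(\alpha)|\le2|G|/\alpha$.
\end{lemma}

\begin{proof}
For $\xi=(\gamma,\gamma')\in S(\alpha)$, the set
\[
D_\xi=\{u\in U:\gamma u\in U\text{ and }\sigma\gamma u=\gamma'\sigma u\}
\]
has at least $\alpha N$ elements. Let $\xi_i=(\gamma_i,\gamma_i')$, for $i=1,2$, be distinct elements of one fiber, and let $u\in D_{\xi_1}\cap D_{\xi_2}$. If $\gamma_1=\gamma_2$ then $\gamma_1'\sigma u=\gamma_2'\sigma u$. If $\gamma_1'=\gamma_2'$ then $\gamma_1u=\gamma_2u$, since $\sigma$ is injective. Distinct M\"obius transformations agree on at most two points, so in both cases $|D_{\xi_1}\cap D_{\xi_2}|\le2$.

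If a fiber contained $r=\lceil2/\alpha\rceil$ elements, inclusion--exclusion would give $N\ge r\alpha N-r(r-1)\ge2N-r^2$. This is false for large $q$, because $r\le2q^{1/3}+1$.
\end{proof}

\begin{lemma}
\label{L:products}
Let $r$ be a positive even integer, and suppose $S(\alpha)$ is nonempty. The product of $r$ independent uniformly random elements of $S(\alpha)$ lies in $S(\alpha^r/2)$ with probability at least $\alpha^r/2$.
\end{lemma}

\begin{proof}
Let $M$ be the average of the operators by which the elements of $S(\alpha)$ act on real functions on $P\times P$. It is self-adjoint for the standard inner product. Let $f$ be the indicator function of $\Gamma$ divided by $|\Gamma|^{1/2}$. Then $f$ is a unit vector with $\langle Mf,f\rangle\ge\alpha N/|\Gamma|$. By the spectral theorem and the convexity of $t\mapsto t^r$, we have $\langle M^rf,f\rangle\ge\langle Mf,f\rangle^r$. If $\xi$ denotes the random product, the expected value of $|\Gamma\cap\xi\Gamma|$ is therefore
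\[
|\Gamma|\,\langle M^rf,f\rangle\ge|\Gamma|\,(\alpha N/|\Gamma|)^r\ge\alpha^rN,
\]
where we have used $|\Gamma|\le N$. Since $|\Gamma\cap\xi\Gamma|$ never exceeds $N$, the lemma follows.
\end{proof}

\begin{lemma}
\label{L:mixing}
Suppose $q$ is large, and let $\mu$ be a probability measure on $G$ with $\mu(\gamma)\le q^{-65/32}$ for all~$\gamma$. Then $0<\mu^{*200}(\gamma)\le2/|G|$ for all $\gamma\in G$.
\end{lemma}

\begin{proof}
For an irreducible unitary representation $\tau$ put $\hat\mu(\tau)=\sum_\gamma\mu(\gamma)\tau(\gamma)$. Plancherel's formula gives
\[
(\dim\tau)\,\|\hat\mu(\tau)\|_{\mathrm{op}}^2\le|G|\sum_\gamma\mu(\gamma)^2\le|G|\,q^{-65/32}.
\]
If $\tau$ is nontrivial then $|G|/\dim\tau\le q(q+1)$, so $\|\hat\mu(\tau)\|_{\mathrm{op}}\ll q^{-1/64}$. Thus convolution with $\mu$ has norm $O(q^{-1/64})$ on the functions of mean zero in $\ell^2(G)$. Applying it $200$ times to $\mathbf{1}_{\{1\}}-1/|G|$ gives $|\mu^{*200}(\gamma)-1/|G||\ll q^{-25/8}$, and this is less than $1/|G|$ for large~$q$.
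\end{proof}

A \emph{$K$-approximate subgroup} of a group is a finite subset $H$ such that $1\in H$, $H=H^{-1}$, and the product set $H^2$ is covered by at most $K$ left translates of~$H$. For such a set $|H^j|\le K^{j-1}|H|$. We need the noncommutative Balog--Szemer\'edi--Gowers theorem.

\begin{theorem}[{Tao \cite[Theorem~5.4]{Tao}}]
\label{T:BSG}
Let $L\ge2$, and let $S$ be a nonempty finite subset of a group such that $\xi_1\xi_2=\xi_3\xi_4$ has at least $|S|^3/L$ solutions with all $\xi_i\in S$. Then there are a number $K\le L^{O(1)}$, a $K$-approximate subgroup $H$, and a group element $\xi_0$ such that $|H|\le K|S|$ and $|S\cap\xi_0H|\ge|S|/K$. The implied constant is absolute and effective.
\end{theorem}

\begin{proof}[Proof of Proposition~\textup{\ref{P:symmetries}}]
Put $\alpha=q^{-\kappa}$ and $\beta=\alpha^{200}/2$. The constants implied by $O(\kappa)$ below are absolute. We take $\kappa$ small enough for finitely many inequalities involving these constants, and then take $q$ large. In particular we assume that $\kappa\le1/64$ and $\beta^2/2\ge q^{-1/3}$, so that Lemma~\ref{L:fibers} applies to $\alpha$, $\beta$, and $\beta^2/2$.

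First we show that $S=S(\beta)$ is large. Let $\nu$ be the uniform measure on $S(\alpha)$, and let $\mu$ be its image under the first projection. By Lemma~\ref{L:fibers}, the values of $\mu$ are at most $2\alpha^{-1}q^{-33/16}\le q^{-65/32}$. The image of $\nu^{*200}$ is $\mu^{*200}$, so Lemma~\ref{L:mixing} shows that the values of $\nu^{*200}$ are at most $2/|G|$. On the other hand, $\nu^{*200}(S)\ge\beta$ by Lemma~\ref{L:products}. Using Lemma~\ref{L:fibers} for the upper bound, we get
\begin{equation}
\label{EQ:size}
\beta|G|/2\le|S|\le2|G|/\beta.
\end{equation}

Next we find an approximate subgroup. By Lemma~\ref{L:products} with $r=2$, at least $\beta^2|S|^2/2$ ordered pairs of elements of $S$ have their product in $S(\beta^2/2)$. That set has at most $4|G|/\beta^2\le8|S|/\beta^3$ elements. By the Cauchy--Schwarz inequality, the equation $\xi_1\xi_2=\xi_3\xi_4$ has at least $\beta^7|S|^3/32$ solutions in~$S$. Theorem~\ref{T:BSG} and \eqref{EQ:size} now give a $q^{O(\kappa)}$-approximate subgroup $H$ of $G\times G$ and an element $\xi_0$ with
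\begin{equation}
\label{EQ:H}
|H|\le q^{O(\kappa)}|G|\qquad\text{and}\qquad|S\cap\xi_0H|\ge q^{-O(\kappa)}|G|.
\end{equation}

Let $\Lambda=H^{200}$. We claim that $\Lambda$ is the graph of an automorphism of~$G$. By \eqref{EQ:H} and Lemma~\ref{L:fibers}, each projection of $H$ has at least $q^{3-O(\kappa)}\ge q^{65/32}$ elements. Lemma~\ref{L:mixing}, applied to the uniform measures on these projections, shows that $\Lambda$ maps onto both factors of $G\times G$. Suppose that $\Lambda^3$ contains an element $(1,\eta)$ with $\eta\ne1$. Conjugating by elements of $\Lambda$, we see that $\Lambda^5$ contains $(1,\eta')$ for every conjugate $\eta'$ of~$\eta$. Then $\Lambda^6$ has at least $(q-1)/2$ elements over every point of the first factor. This contradicts the bound $|\Lambda^6|=|H^{1200}|\le q^{O(\kappa)}|G|$. Therefore
\[
\Lambda^3\cap(\{1\}\times G)=\{(1,1)\}.
\]
Since $\Lambda=\Lambda^{-1}$ and $1\in\Lambda$, it follows that $\Lambda$ is the graph of a function $\psi\colon G\to G$, and that $\psi(\gamma_1)\psi(\gamma_2)\psi(\gamma_1\gamma_2)^{-1}=1$ for all $\gamma_1,\gamma_2$. As $\psi$ is surjective, it is an automorphism. Hence
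\[
\Lambda=\{(\gamma,\varphi\gamma\varphi^{-1}):\gamma\in G\}\qquad\text{for some }\varphi\in\PGaL.
\]

Finally we compare $\sigma$ with~$\varphi$. Since $G$ is $2$-transitive, the group $\Lambda$ has two orbits on $P\times P$: the graph $\Gamma_\varphi$ of $\varphi$, of size $N$, and its complement, of size $N^2-N$. Summing over these two orbits $\mathcal{O}$, we find
\[
\frac1{|\Lambda|}\sum_{\xi\in\Lambda}|\Gamma\cap\xi_0\xi\Gamma|
=\sum_{\mathcal{O}}\frac{|\xi_0^{-1}\Gamma\cap\mathcal{O}|\,|\Gamma\cap\mathcal{O}|}{|\mathcal{O}|}
\le|\Gamma\cap\Gamma_\varphi|+2.
\]
Because $H\subseteq\Lambda$, the left side is at least $\beta N|S\cap\xi_0H|/|G|\ge q^{1-O(\kappa)}$. So $|\Gamma\cap\Gamma_\varphi|\ge q^{6/7}$.
\end{proof}

\section{Recovering a configuration from its elliptic curves}
\label{sec:labelled}

In this section we prove Theorem~\ref{T:intro-labelled}. Let $\kappa$ be the constant of Proposition~\ref{P:symmetries}, and from now on fix the absolute constants
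\[
k=\lceil4/\kappa\rceil\qquad\text{and}\qquad n_0=1300k.
\]
We first combine the results of the two preceding sections.

\begin{proposition}
\label{P:preserve}
Suppose $q$ is large. Let $\sigma\colon U\to P$ be an injective map on a subset $U$ of $P$, and suppose that $x\approx\sigma x$ for at least $q^{k-1/40}$ tuples $x\in X_k\cap U^k$. Then some $\varphi\in\PGaL$ agrees with $\sigma$ on at least $q^{6/7}$ points of~$U$.
\end{proposition}

\begin{proof}
Let $R_k$ be as in Proposition~\ref{P:small}, and put
\[
Y=\{(x,y)\in X_k\times R_k:x\approx y\}.
\]
Then $|Y|\ll q^{k+31/8}$. The group $G\times G$ acts freely on $Y$, so it has $O(q^{k-17/8})$ orbits.

Let $Z\subseteq Y$ be the set of pairs of the form $(x,\sigma x)$. Since $\sigma$ is injective, only $O(q^{k-1/25})$ tuples $x$ have $\sigma x\notin R_k$. Therefore $|Z|\gg q^{k-1/40}$. By the Cauchy--Schwarz inequality, the number of ordered pairs of elements of $Z$ in a common orbit is
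\[
\gg q^{2k-1/20}/q^{k-17/8}=q^{k+83/40}.
\]
If $\xi\in G\times G$ takes $(x,\sigma x)$ to an element of $Z$, then all of the points $(x_i,\sigma x_i)$ lie in $\Gamma\cap\xi^{-1}\Gamma$, where $\Gamma$ is the graph of~$\sigma$. It follows that
\[
\sum_{\xi\in G\times G}|\Gamma\cap\xi\Gamma|^k\gg q^{k+83/40}.
\]
The elements $\xi$ outside $S(q^{-\kappa})$ contribute at most $|G|^2q^{-\kappa k}N^k\ll q^{k+2}$ in total, and each remaining element contributes at most~$N^k$. Thus $|S(q^{-\kappa})|\gg q^{83/40}$. Since $83/40>33/16$, Proposition~\ref{P:symmetries} applies.
\end{proof}

\begin{theorem}
\label{T:labelled}
For every $n\ge n_0$, the number of tuples in $X_n$ that are not rigid is $O(q^{n-\lfloor n/n_0\rfloor})$.
\end{theorem}

\begin{proof}
Put $e=\lfloor n/n_0\rfloor$, $r=2e+3$, $m=3r$, and $l=n-m$. Then $m\le15e$ and $l\ge1280ke$. We call the first $m$ coordinates of an $n$-tuple its \emph{head} and the last $l$ its \emph{tail}. We say that a head isolates a point if its $r$ consecutive triples do so.

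Let $\Omega$ be the set of nonrigid $x\in X_n$ whose head isolates every point of the tail. By Corollary~\ref{C:isolate} and Lemma~\ref{L:rho}, the isolation condition fails for only $O(q^{n-e-1/2+\eps})$ tuples. It therefore suffices to derive a contradiction from the assumption that $q$ is large and $|\Omega|\ge N^{n-e}$.

For each $x\in\Omega$ choose a tuple $y(x)$ that matches $x$ and is not in its $\PGaL$-orbit. There are at most $N^{2m}$ possibilities for the heads of $x$ and~$y(x)$. So there are $a,b\in X_m$ and a set $Z\subseteq X_l$ with
\[
|Z|\ge N^{n-e-2m}\ge N^{l-16e}
\]
such that, for each $z\in Z$, we have $(a,z)\in\Omega$ and $y(a,z)=(b,w(z))$ for some tail~$w(z)$.

The heads $a$ and $b$ lie in different $\PGaL$-orbits. Indeed, suppose $b=\varphi a$, and take $z\in Z$. Then $(a,z)\approx(a,\varphi^{-1}w(z))$. Since $a$ isolates every point of $z$, we get $\varphi^{-1}w(z)=z$, contrary to the choice of $y(a,z)$.

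Now we construct a partial permutation. For a point $u$ outside $a$, let
\[
V_u=\{v\in P:(b,v)\in X_{m+1}\text{ and }(a,u)\approx(b,v)\}.
\]
Let $U$ be the set of points $u$ that are isolated by $a$ and have $V_u\ne\emptyset$. If $V_u$ meets $V_{u'}$ then $(a,u)\approx(a,u')$, so the sets $V_u$ for $u\in U$ are pairwise disjoint. For each $u\in U$ choose $\sigma(u)\in V_u$ uniformly at random, making the choices independently. The map $\sigma\colon U\to P$ is always injective.

For $z\in Z$ we have $z_i\in U$ and $w(z)_i\in V_{z_i}$ for all~$i$. The $z_i$ are distinct, so the probability that $\sigma z=w(z)$ is $1/f(z)$, where $f(z)=\prod_i|V_{z_i}|$. Disjointness gives $\sum_{z\in Z}f(z)\le(\sum_{u\in U}|V_u|)^l\le N^l$. By the Cauchy--Schwarz inequality,
\[
\sum_{z\in Z}\frac1{f(z)}\ge\frac{|Z|^2}{N^l}\ge N^{l-32e}.
\]
Since $z\approx w(z)$, we can fix a choice of $\sigma$ for which at least $N^{l-32e}$ tuples $z\in X_l\cap U^l$ satisfy $z\approx\sigma z$.

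Let $\theta N^k$ be the number of $x\in X_k\cap U^k$ with $x\approx\sigma x$. An $l$-tuple contains $1280e$ disjoint blocks of length $k$, and if $z\approx\sigma z$ then each block matches its image. Hence $N^{l-32e}\le\theta^{1280e}N^l$, which says that $\theta\ge N^{-1/40}$. By Proposition~\ref{P:preserve}, there is a $\varphi\in\PGaL$ with $\sigma u=\varphi u$ for at least $q^{6/7}$ points $u\in U$.

Put $a'=\varphi^{-1}b$. For each of these points $u$ we have
\[
(a,u)\approx(b,\varphi u)\approx(a',u).
\]
We showed above that $a'\ne a$; say $a_i'\ne a_i$. Choose a triple $I\subset[m]$ that contains $i$ and does not contain the index $j$, if there is one, for which $a'_j=a_i$. Then $a_I\ne a'_I$, and yet $c(a_I,u)=c(a'_I,u)$ for at least $q^{6/7}$ points~$u$. For large $q$ this contradicts Lemma~\ref{L:pencils}.
\end{proof}

Over prime fields, the theorem can be stated in terms of Frobenius traces alone. Let $M_{0,n}$ be the scheme of $n$-tuples of distinct points of $\PP$ that begin with $0,1,\infty$. For each four-element set $I\subseteq[n]$ let $\lambda_I$ be the cross-ratio of the corresponding coordinates, in some fixed order. The $E_{\lambda_I}$ are elliptic curves over $M_{0,n}\otimes\ZZ[1/2]$.

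\begin{corollary}
\label{C:traces}
Let $n\ge n_0$ and let $p$ be an odd prime. For all but $O(p^{n-3-\lfloor n/n_0\rfloor})$ points $x\in M_{0,n}(\FF_p)$, no other point of $M_{0,n}(\FF_p)$ gives the same tuple of Frobenius traces of the curves $E_{\lambda_I}$ as~$x$.
\end{corollary}

\begin{proof}
Points with the same traces match. The set $M_{0,n}(\FF_p)$ represents each orbit of $\mathrm{PGL}_2(\FF_p)$ on $X_n$ once, each orbit has $p^3-p$ elements, and $\FF_p$ has no nontrivial automorphisms.
\end{proof}

\section{Forgetting the labels}
\label{sec:unlabelled}

In this section we show that the colors usually determine a configuration even when they are given only as a multiset.

\begin{theorem}
\label{T:unlabelled}
There is an absolute constant $n_1\ge n_0$ such that for $n\ge n_1$, all but $O(q^{n-1/2+\eps})$ tuples $x\in X_n$ have the following property. If $y\in X_n$, and if the multisets of colors of the four-element subsets of $x_{[n]}$ and of $y_{[n]}$ are equal, then $y_{[n]}=\varphi(x_{[n]})$ for some $\varphi\in\PGaL$.
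\end{theorem}

For $i\in[n]$, the \emph{star} of $i$ is the family of all four-element subsets of $[n]$ that contain~$i$. If we discard the colors indexed by a star, we lose all information about one point. The next lemma will show that discarding any other family of the same size loses less. This is how we recognize the stars.

\begin{lemma}
\label{L:hypergraph}
There is an absolute constant $n_1\ge n_0$ such that the following holds for $n\ge n_1$. Let $\CE$ be a family of $\binom{n-1}3$ four-element subsets of $[n]$ that is not a star, and let $\CF$ be the family of the remaining four-element subsets. Then there are a set $B\subset[n]$ with $|B|\ge n_0$ and an index $w\notin B$ such that
\begin{enumerate}
\item every four-element subset of $B$ is in $\CF$\textup{;}
\item for each $j\notin B\cup\{w\}$ there are four pairwise disjoint triples $I\subset B$ with $I\cup\{j\}\in\CF$\textup{;}
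\item some member of $\CF$ contains $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
The family $\CE$ has the size of a star but is not one, so it contains no star. Thus (3) holds for every~$w$.

Call an index \emph{heavy} if it lies in more than $\frac23\binom{n-1}3$ members of~$\CE$. Two heavy indices would give $|\CE|>\frac43\binom{n-1}3-\binom{n-2}2$, which is false for $n\ge10$. Choose $w$ so that no index other than $w$ is heavy.

Let $t=\lfloor n^{1/5}\rfloor$, and choose $b_1,\ldots,b_{3t}\in[n]$ independently and uniformly at random. The probability that two of them coincide, or that one of them is $w$, is $O(t^2/n)$. The probability that four of them form a member of $\CE$ is $O(t^4|\CE|/n^4)=O(t^4/n)$. Here and in the rest of this proof the implied constants are absolute.

Fix $j\ne w$. The $t$ events $\{b_{3s-2},b_{3s-1},b_{3s},j\}\in\CF$, for $1\le s\le t$, are independent. Each has probability at least $2\binom{n-1}3/n^3$, which exceeds $1/4$ for large~$n$. So the probability that fewer than four of them occur is $O(t^3(3/4)^t)=o(1/n)$. For large $n$, we conclude that with positive probability the set $B=\{b_1,\ldots,b_{3t}\}$ has all of the required properties.
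\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:unlabelled}}]
Take $n_1$ as in Lemma~\ref{L:hypergraph}. Call $x\in X_n$ \emph{general} if
\begin{itemize}
\item all of its subtuples of length at least $n_0$, including $x$ itself, are rigid; and
\item for every $j$, and all pairwise disjoint triples $I_1,\ldots,I_4$ in $[n]\setminus\{j\}$, the triples $x_{I_1},\ldots,x_{I_4}$ isolate~$x_j$.
\end{itemize}
The set of general tuples is $\PGaL$-stable. By Theorem~\ref{T:labelled}, Corollary~\ref{C:isolate}, and Lemma~\ref{L:rho}, its complement has $O(q^{n-1+\eps})$ elements.

The \emph{color vector} of a tuple $x$ is the indexed family $(c(x_I))_{|I|=4}$. We will use two remarks. First, a $\PGL$-stable set of $M$ tuples gives only $O(M/q^3)$ color vectors. Second, a given color vector belongs to at most $|\PGaL|\ll q^{3+\eps}$ general tuples.

If $x$ and $y$ have the same multiset of colors, there is a permutation $\pi$ of the set of four-element subsets of $[n]$ such that
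\begin{equation}
\label{EQ:pi}
c(y_{\pi I})=c(x_I)\qquad\text{for all }I.
\end{equation}
If $\pi$ is induced by a permutation of $[n]$, then a reordering of $y$ matches $x$, and for general $x$ we obtain the desired conclusion. So fix a $\pi$ that is not induced in this way, and let $\Omega_\pi$ be the set of general $x$ for which some $y\in X_n$ satisfies~\eqref{EQ:pi}. The number of possible $\pi$ depends only on $n$, so it suffices to prove that $|\Omega_\pi|\ll q^{n-1/2+\eps}$. The color vector of $y$ determines that of~$x$. By the second remark, it is therefore enough to show that the tuples $y$ that satisfy \eqref{EQ:pi} for some $x$ have only $O(q^{n-7/2+\eps})$ color vectors.

The tuples $y$ that are not general have $O(q^{n-4+\eps})$ color vectors, by the first remark. We turn to the general ones.

The permutation $\pi$ takes some star to a family that is not a star. For otherwise there would be a permutation $\tau$ of $[n]$ such that $\pi$ takes the star of $i$ to the star of $\tau(i)$ for each $i$, and then $\pi I=\tau(I)$ for all~$I$. Choose $i$ so that the image $\CE$ of its star is not a star, and let $\CF$, $B$, and $w$ be as in Lemma~\ref{L:hypergraph}. We have $\CF=\{\pi I:i\notin I\}$. So by \eqref{EQ:pi}, the partial vector $(c(y_I))_{I\in\CF}$ is determined by the color vector of the $(n-1)$-tuple obtained from $x$ by deleting~$x_i$. By the first remark there are $O(q^{n-4})$ possibilities for this partial vector.

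Fix one of them, and let $Y$ be the set of all general $y\in X_n$ that have this partial vector. We bound $|Y|$ using the three parts of Lemma~\ref{L:hypergraph} in turn. By (1) and rigidity, there are at most $|\PGaL|$ possibilities for the coordinates of $y$ indexed by~$B$. By (2) and isolation, these coordinates determine $y_j$ for every $j\notin B\cup\{w\}$. By (3), there are then at most $\rho N$ possibilities for~$y_w$. Thus $|Y|\ll q^{7/2+\eps}$. The set $Y$ is $\PGL$-stable, so it gives $O(q^{1/2+\eps})$ color vectors. Summing over the partial vectors, we obtain the required bound $O(q^{n-7/2+\eps})$.
\end{proof}

\section{Application to doubly isogenous curves}
\label{sec:curves}

We can now prove Theorem~\ref{T:intro-main}, together with a version for geometric isogenies. Put $g_0=\lceil n_1/2\rceil$.

\begin{theorem}
\label{T:main}
For every $g\ge g_0$ there is a $\delta>0$ such that, for every odd prime power $q$, all but $O(q^{2g-1-\delta})$ isomorphism classes of split hyperelliptic curves $C$ of genus $g$ over $\Fq$ have the following properties. Let $C'$ be any hyperelliptic curve over $\Fq$, and embed $C$ and $C'$ in their Jacobians by arbitrary rational divisors of degree one.
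\begin{enumerate}
\item If $\Jac C^{[2]}$ and $\Jac C'^{[2]}$ are isogenous over $\Fqbar$, then $C'$ is $\Fq$-isomorphic to a conjugate of $C$ or to the quadratic twist of a conjugate of~$C$.
\item If $C^{[2]}$ and $C'^{[2]}$ have the same zeta function, then $C'$ is $\Fq$-isomorphic to a conjugate of~$C$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $n=2g+2$. Call a tuple $x\in X_n$ \emph{good} if it has the properties in Lemma~\ref{L:simple} and Theorem~\ref{T:unlabelled}, and if the colors $c(x_I)$ are pairwise distinct. The last condition fails for only $O(q^{n-1/2+\eps})$ tuples: if $i\in I\setminus I'$ and all coordinates other than $x_i$ are fixed, then at most $\rho N$ values of $x_i$ give $c(x_I)=c(x_{I'})$. So for some $\delta>0$, all but $O(q^{n-\delta})$ tuples are good.

Each tuple is the ordered branch set of at most two isomorphism classes of curves, and each split hyperelliptic curve of genus $g$ arises from at least $|\PGL|$ tuples. Hence all but $O(q^{2g-1-\delta})$ of these curves arise from a good tuple. Let $C$ be such a curve, with good tuple $x$ and branch set $W=x_{[n]}$.

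Suppose that $\Jac C^{[2]}$ and $\Jac C'^{[2]}$ are geometrically isogenous. The genus of $C^{[2]}$ is $1+4^g(g-1)$, which is an increasing function of $g$, so $C'$ also has genus~$g$. Let $W'\subset\PP(\Fqbar)$ be its branch set. By Proposition~\ref{P:decomp} and the goodness of $x$, the geometric decomposition of $\Jac C^{[2]}$ into simple factors contains exactly $\binom n4$ elliptic curves. These are the $J_A$ for the four-element sets $A\subset W$, and no two of them are isogenous. The curves $J_{A'}$, for the four-element sets $A'\subset W'$, supply the same number of elliptic factors of $\Jac C'^{[2]}$. By the uniqueness of the decomposition, the two lists agree up to order and isogeny.

In particular, no two of the curves $J_{A'}$ are isogenous. The $q$-power Frobenius $F$ permutes $W'$, and $J_{F(A')}$ is isogenous to~$J_{A'}$. Thus $F$ fixes every four-element subset of $W'$, and so it fixes every point of~$W'$. Therefore $W'\subseteq P$, and Theorem~\ref{T:unlabelled} shows that $W'=\varphi(W)$ for some $\varphi\in\PGaL$. A double cover of $\PP$ over $\Fq$ is determined by its branch set up to quadratic twist, so this proves~(1).

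Now suppose that the zeta functions of $C^{[2]}$ and $C'^{[2]}$ agree. By Tate's theorem their Jacobians are isogenous over $\Fq$, and (1) applies. In particular $\Jac C'$, like $\Jac C$, is geometrically simple. Over $\Fq$ we may write $\Jac C^{[2]}$, up to isogeny, as $\Jac C\times Q$. By Proposition~\ref{P:decomp}, every geometric simple factor of $Q$ has dimension less than~$g$. Since $\Jac C'$ is an isogeny factor of $\Jac C\times Q$ over $\Fq$, it must be $\Fq$-isogenous to $\Jac C$.

Conjugate curves have the same Weil polynomial, and quadratic twisting negates its roots. If $C'$ were the quadratic twist of a conjugate of $C$, the roots of the Weil polynomial of $C$ would therefore be stable under negation. This is impossible, because that polynomial is stably irreducible. This proves~(2).
\end{proof}

\end{document}
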